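\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ox}{\mathcal{O}^{\times}}
\newcommand{\Mx}{\mathcal{M}^{\times}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title{Meromorphic Line Bundles and the Smooth Locus of a Divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two results of Ballico and Ben-Bassat. The first turns cohomology classes on the normalization of a divisor into meromorphic line bundles or holomorphic gerbes. The second finds, in any projective $n$-fold, a divisor whose normalization carries the cohomology ring of a prescribed projective $(n-1)$-fold, up to torsion. Both follow from one elementary lemma, which allows us to discard the singular points of the divisor. We also remove a vanishing hypothesis from their application to projective manifolds.
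\end{abstract}

\maketitle

{\tiny \tableofcontents}

\section{Introduction}

On a complex manifold $X$, write $\Ox\subset\Mx$ for the sheaves of invertible holomorphic and invertible meromorphic functions. Sheaves and their cohomology are taken in the classical topology. Meromorphic line bundles are classified by $H^1(X,\Mx)$ and holomorphic gerbes by $H^2(X,\Ox)$. If we put
\begin{align*}
Q^p(X)&=\operatorname{coker}[H^p(X,\Ox)\to H^p(X,\Mx)],\\
K^{p+1}(X)&=\ker[H^{p+1}(X,\Ox)\to H^{p+1}(X,\Mx)],
\end{align*}
then the long exact cohomology sequence breaks into the pieces
\begin{equation}\label{ses}
0\to Q^p(X)\to H^p(X,\Mx/\Ox)\to K^{p+1}(X)\to 0.
\end{equation}

Ballico and Ben-Bassat \cite{BB} show in two steps that the middle group is often large. First, it contains $H^p(\tilde Y,\Z)$, where $\tilde Y$ is the normalization of the support $Y$ of any divisor \cite[Lemma 1]{BB}. This gives their alternative between meromorphic line bundles and holomorphic gerbes. Second, if $X$ is projective of dimension $n\ge2$, then for suitable $Y$ the ring $H^*(\tilde Y,\Z)$ contains, up to torsion, the cohomology ring of a given smooth projective variety of dimension $n-1$ \cite[Theorem 1]{BB}. We prove both statements in full generality, as Theorems \ref{split} and \ref{main}.

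The method is to delete the singularities. Let $j$ be the inclusion of the smooth locus of $Y$, or of a dense Zariski open part of it. The ordinary, underived, direct image $j_*\Z$ computes the cohomology of $\tilde Y$. It is therefore enough to construct maps of sheaves on that open set. For Theorem \ref{split} the map is the order of vanishing along a smooth hypersurface. For Theorem \ref{main} it is the sum over the sheets of an unramified covering.

\subsection{Relation to earlier work}
Chen, Kerr and Lewis \cite{CKL} showed that $\Mx$ is not acyclic on a projective manifold of dimension at least two. The construction of gerbes from divisors, and the use of the order map for that purpose, go back to Brylinski \cite{Br}. The closest work is \cite{BB}, whose proofs of the two theorems are the only ones we know.

In \cite{BB} the order map is split by choosing a special cover and gluing products of local equations. Cohomology is then compared by means of Whitney stratifications, constructibility, base change and a spectral sequence. Below, the splitting is the inverse of a bijection, and the comparison uses only the exactness of a finite direct image. For Theorem \ref{main} we keep the divisor of \cite{BB}, a component of the preimage of a hypersurface of $\PP^n$. To study its cohomology, Ballico and Ben-Bassat lift the map to the normalizations, apply Hironaka's resolution of singularities, and use the Gysin map and the projection formula on the resolution. They treat $n=2$ separately by Bertini's theorem and adjunction. None of these steps is needed here.

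Our tools are classical. Lemma \ref{key}(b) is a sheaf form of the observation of Goresky and MacPherson that intersection homology of perversity zero is the cohomology of the normalization \cite[\S4]{GM}. We prove it directly. Summing over sheets is the usual transfer of a covering; see \cite{Sm} for ramified coverings. What we add is the remark that this one description of $H^*(\tilde Y,\Z)$ suffices for both theorems.

\section{The Technical Tool}

\subsection{The Cohomology of a Normalization}
Complex spaces are reduced, Hausdorff and second countable, so that sheaf cohomology with coefficients in $\Z$ is singular cohomology. Varieties are irreducible. A holomorphic map is \emph{finite} if it is closed and has finite fibers. A subset is \emph{thin} if it is closed, analytic and nowhere dense. We use two basic facts from \cite[Chapters 7 and 8]{GR}:
\begin{itemize}
\item The normalization $\nu:\tilde Y\to Y$ is finite, it is biholomorphic over the smooth locus $Y_{reg}$, and preimages of thin sets are thin.
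\item Removing a thin set from a connected normal space leaves it connected.
\end{itemize}

\begin{lemma}\label{key}
{\rm (a)} If $\varphi:Z\to T$ is a finite map of complex spaces, then the natural map $H^*(T,\varphi_*F)\to H^*(Z,F)$ is bijective for every abelian sheaf $F$ on $Z$.

{\rm (b)} Let $h:Y\to T$ be finite, let $Y^\circ\subset Y_{reg}$ be the complement of a thin subset of $Y$, and let $h^\circ:Y^\circ\to T$ be the restriction of $h$. Then there is an isomorphism of graded rings
\[H^*(T,h^\circ_*\Z)\cong H^*(\tilde Y,\Z).\]
\end{lemma}

{\bf Proof.}
(a) Let $t\in T$. Since $\varphi$ is closed, every neighborhood of $\varphi^{-1}(t)$ contains the preimage of a neighborhood of $t$. The finitely many points of $\varphi^{-1}(t)$ have disjoint neighborhoods, so
\[(\varphi_*F)_t=\prod_{\varphi(z)=t}F_z.\]
Hence $\varphi_*$ is exact. It therefore turns a flabby resolution of $F$ into a flabby resolution of $\varphi_*F$ with the same global sections.

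(b) Put $\varphi=h\circ\nu$ and identify $Y^\circ$ with $\nu^{-1}(Y^\circ)$. For $U\subset T$ open, each connected component of $\varphi^{-1}(U)$ is a connected normal space, so it meets $Y^\circ$ in a non-empty connected set. Thus restriction of locally constant functions is an isomorphism of sheaves of rings $\varphi_*\Z\to h^\circ_*\Z$. Now apply (a) with $F=\Z$. The map in (a) preserves cup products, because it is the pullback along $\varphi$ followed by the map induced by the ring homomorphism $\varphi^{-1}\varphi_*\Z\to\Z$.

\hfill $\Box$

\subsection{The Order Map and Its Splitting}
Recall that a section of $\Mx/\Ox$ over an open subset $U$ of a complex manifold $X$ is the same thing as a divisor on $U$. This is a locally finite integral combination of irreducible hypersurfaces of $U$, the coefficients being the orders of vanishing \cite[Chapter 1, \S1]{GH}. Recall also that the irreducible components of an analytic set form a locally finite family, and that they correspond bijectively, by taking closures, to the connected components of its smooth locus \cite[Chapter 9]{GR}.

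Let $Y$ be the support of a divisor on $X$ and let $j:Y_{reg}\to X$ be the inclusion. Near a point of $Y_{reg}$ we have $Y=\{z=0\}$ for a coordinate $z$. A non-zero meromorphic germ at that point has the form $z^ka/b$, where $a$ and $b$ are holomorphic and do not vanish identically on $Y$. The order $k$ is independent of the choices, is locally constant on $Y_{reg}$, and is zero for units. It thus defines a homomorphism of sheaves
\[\ord:\Mx/\Ox\to j_*\Z.\]

\begin{thm}\label{split}
Let $Y$ be the support of a divisor on a complex manifold $X$. For every $p\ge0$, the group $H^p(\tilde Y,\Z)$ is a direct summand of $H^p(X,\Mx/\Ox)$. If it is non-zero, then $Q^p(X)\ne0$ or $K^{p+1}(X)\ne0$.

In particular, if $b_1(\tilde Y)\neq0$, then $X$ carries a meromorphic line bundle that comes from no holomorphic one, or a non-trivial holomorphic gerbe with a meromorphic trivialization.
\end{thm}

{\bf Proof.}
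Let $\mathcal{D}_Y\subset\Mx/\Ox$ be the subsheaf of divisors supported in $Y$. A section of $\mathcal{D}_Y$ over $U$ is an arbitrary choice of one integer for each irreducible component of $Y\cap U$, that is, for each connected component of $Y_{reg}\cap U$. The map $\ord$ reads off these integers. So $\ord$ restricts to an isomorphism $\mathcal{D}_Y\to j_*\Z$, and
\[\Mx/\Ox\cong j_*\Z\oplus\ker(\ord).\]
Lemma \ref{key}(b), applied to the inclusion $Y\to X$, gives $H^p(X,j_*\Z)\cong H^p(\tilde Y,\Z)$. The remaining assertions follow from (\ref{ses}).

\hfill $\Box$

The resulting inclusion is the map called $B$ in \cite{BB}.

\begin{remark}\label{wording}
The abstract of \cite{BB} describes the gerbe as one that is not meromorphically trivial. We read this as a misprint. The gerbes constructed in that paper lie in the kernel $K^2(X)$, as its sequence {\rm (2)} shows, and the alternative established there is the one stated above.
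\end{remark}

\section{Divisors With Prescribed Cohomology}

We now use the freedom in Lemma \ref{key} to delete more than the singular set, and remove a branch locus as well.

\begin{thm}\label{main}
Let $X$ be a connected projective manifold of dimension $n\ge2$. For every smooth projective variety $A$ of dimension $n-1$ there are an integral divisor $D\subset X$ and an injective homomorphism of graded rings
\[H^*(A,\Z)/\Tors\ \hookrightarrow\ H^*(\tilde D,\Z)/\Tors.\]
Moreover, for every $t>0$ there is an integral divisor $D\subset X$ with $\Z^t\subset H^i(\tilde D,\Z)$ for all $1\le i\le 2n-3$.
\end{thm}

{\bf Proof.}
We first construct $D$, following \cite{BB}. Linear forms without a common zero on a projective variety define a finite morphism. In dimension $d$ one can find $d+1$ such forms, and the morphism is then onto $\PP^d$ (Noether normalization, \cite[Chapter I, \S5]{Sh}). Choose in this way finite surjections
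\[f:X\to\PP^n,\qquad (x_0:\dots:x_{n-1}):A\to\PP^{n-1}.\]
The finite extension $\C(A)/\C(\PP^{n-1})$ is generated by the ratios $\ell/x_0$ with $\ell$ a linear form. By the primitive element theorem, one $\C$-linear combination $x_n/x_0$ of these ratios generates it. Then $(x_0:\dots:x_n)$ maps $A$ finitely and birationally onto a hypersurface $V\subset\PP^n$, so $A=\tilde V$. Let $D$ be an irreducible component of $f^{-1}(V)$ that maps onto $V$, with its reduced structure. Since $f$ is finite, $\dim D=n-1$.

The extension $\C(D)/\C(V)$ is separable. Hence over some non-empty Zariski open set $V^\circ\subset V_{reg}$ the finite map $D\to V$ is an unramified covering $q:D^\circ\to V^\circ$, say with $m\ge1$ sheets. In particular $D^\circ$ is smooth. On $V^\circ$, pulling back locally constant functions and summing them over the sheets give homomorphisms
\[\Z\longrightarrow q_*\Z\longrightarrow\Z.\]
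The first is a ring homomorphism, and the composite is multiplication by $m$. Apply $j_*$, where $j:V^\circ\to V$ is the inclusion, and take cohomology. Lemma \ref{key}(b), for the identity of $V$ and for $D\to V$, says that
\[H^*(V,j_*\Z)\cong H^*(A,\Z),\qquad H^*(V,j_*q_*\Z)\cong H^*(\tilde D,\Z).\]
We obtain a ring homomorphism $\alpha$ and an additive map $\tau$,
\[H^*(A,\Z)\stackrel{\alpha}{\longrightarrow}H^*(\tilde D,\Z)\stackrel{\tau}{\longrightarrow}H^*(A,\Z),\qquad \tau\circ\alpha=m.\]
If $\alpha(c)$ is torsion, then so is $mc$, and hence so is $c$. This proves the first assertion.

For the second, take $A=C^{n-1}$ with $C$ a smooth projective curve of genus $t$. By the K\"unneth formula $H^*(A,\Z)$ is torsion-free, so $\alpha$ is injective. The Poincar\'e polynomial of $A$ is $(1+2tz+z^2)^{n-1}$, and its coefficients in degrees $1,\dots,2n-3$ are at least $2t$.

\hfill $\Box$

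\section{A Consequence and an Example}

\subsection{Projective Manifolds}
The next statement appears in \cite[Corollary 2]{BB} under the hypothesis $H^p(X,\mathcal{O})=0$. Replacing the sum over the sheets by a product shows that no vanishing hypothesis is needed.

\begin{corollary}\label{proj}
Let $X$ be a connected projective manifold of dimension $n\ge2$, and let $1\le p\le2n-2$. Then $Q^p(X)$ contains $\Z^t$ for every $t>0$.
\end{corollary}

{\bf Proof.}
Suppose first that $X=\PP^n$. Theorem \ref{main}, with $A$ a power of an elliptic curve, gives an integral divisor $D$ with $\Z\subset H^p(\tilde D,\Z)$. Let $Y$ be a union of $t+1$ distinct images of $D$ under automorphisms of $\PP^n$. Then $\tilde Y$ consists of $t+1$ copies of $\tilde D$, so $\Z^{t+1}\subset H^p(\PP^n,\Mx/\Ox)$ by Theorem \ref{split}. By the exponential sequence, $H^{p+1}(\PP^n,\Ox)\cong H^{p+2}(\PP^n,\Z)$ is cyclic. Now (\ref{ses}) gives $\Z^t\subset Q^p(\PP^n)$.

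In general, take a finite surjection $f:X\to\PP^n$, of degree $d$. As both spaces are smooth, $f_*\mathcal{O}_X$ is locally free of rank $d$. We also have $f_*\mathcal{M}_X=f_*\mathcal{O}_X\otimes_{\mathcal{O}}\mathcal{M}$, as one sees on stalks, since a domain that is finite over a field is a field. The determinant of multiplication therefore defines a norm $f_*\Mx_X\to\Mx$. It carries $f_*\Ox_X$ into $\Ox$ and sends a pullback $f^*a$ to $a^d$. By Lemma \ref{key}(a), pullback and norm induce maps
\[Q^p(\PP^n)\to Q^p(X)\to Q^p(\PP^n)\]
whose composite is multiplication by $d$. The first map is thus injective on $\Z^t$.

\hfill $\Box$

For $p=1$ this says that every projective manifold of dimension at least two has a meromorphic line bundle that comes from no holomorphic one. For these manifolds the alternative therefore holds under either wording in Remark \ref{wording}.

\subsection{The Whitney Umbrella}
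\begin{ex}
The surface $Y=\{x^2=y^2z\}\subset\C^3$ is irreducible at the origin, but it has two branches at $(0,0,c)$ for every $c\ne0$. So there is no neighborhood $U$ of the origin for which all irreducible components of $Y\cap U$ are locally irreducible, as is asked of the cover in \cite[\S2.1]{BB}. The proof of Theorem \ref{split} uses no cover and applies as it stands. The sheaf $j_*\Z$ has stalk $\Z$ at the origin and stalk $\Z^2$ at the other points of the $z$-axis.
\end{ex}

\end{document}
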